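\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SL}{{\rm SL}}

\title[A Lefschetz theorem for special curves]{A Lefschetz theorem for special curves\\ in Mumford-Tate varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
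Let $X=\Gamma\backslash D$ be a Mumford-Tate variety containing special curves. Mohajer, M\"uller-Stach and Zuo conjectured that some connected finite union of special curves has Zariski dense monodromy. We prove a Lefschetz theorem which gives more: the fundamental group of such a union can be made to surject onto $\Gamma$. This holds for $A_g$, for Griffiths period domains without gaps in the Hodge numbers, and for every $\Q$-form of the groups of type $B$, $C$, $E_7$, $E_8$, $F_4$, $G_2$ as soon as the horizontal distribution is bracket generating. The last condition is necessary. We also bound the number of curves. In full generality the conjecture is false: we exhibit compact Shimura varieties in which the special curves are dense and pairwise disjoint.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an adjoint, $\Q$-simple group such that $\cG=G(\R)^+$ is not compact, and let $D=\cG/V$ be a Mumford-Tate domain for $G$, see \cite{cmp,ggk}. We put $G(\Q)^+=G(\Q)\cap\cG$ and fix a torsion-free arithmetic subgroup $\Gamma\subset G(\Q)^+$. The complex manifold $X=\Gamma\backslash D$ is called a Mumford-Tate variety. Shimura varieties are examples, but in general $X$ is not algebraic \cite{grt}. It may nevertheless contain Shimura varieties as horizontal subvarieties. These are its special subvarieties of Shimura type.

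Much of the work around the Andr\'e-Oort conjecture shows that special subvarieties are scarce inside a variety which is not special itself. See \cite{bku} for period images, and the recent preprint \cite{chen} for the Torelli locus. Here we ask how much of $X$ is seen by its own special curves.

The question comes from the work of Mohajer, M\"uller-Stach and Zuo \cite{mmz}. They test whether a subvariety $Y\subset X$ is special by means of a connected finite union of special curves in $Y$. One of their hypotheses, called (BIG), says that this union has the same algebraic monodromy group as $Y$. Their test can therefore recognize only those special subvarieties which contain such a union.

By the \emph{monodromy group} of a path connected subset $Z\subset X$ we mean the image of $\pi_1(Z,y)\to\Gamma$, for some base point $y$ with a lift to $D$.

\begin{conjecture}[{\cite[Sec. 1]{mmz}}]\label{conj}
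If $X$ contains infinitely many special curves, then some connected finite union of them has Zariski dense monodromy group in $G$.
\end{conjecture}

The conjecture was known for ${\rm SO}(2,n)$ and ${\rm SU}(1,n)$, see \cite[Remark 3.7]{mz}. It is left open in \cite{mmz} even for $A_g$, and an effective bound for the number of curves is asked for there. We denote by $d(\Gamma)$ the minimal number of generators of $\Gamma$.

\subsection{The case of $A_g$}

\begin{theorem}\label{Theorem1}
Let $A_g=\Gamma\backslash\HH_g$, where $g\ge2$ and $\Gamma\subset\Sp(2g,\Z)$ is torsion-free of finite index.\\
(i) There is a connected union $Z$ of at most $2g\cdot d(\Gamma)$ special curves such that $\pi_1(Z)\to\pi_1(A_g)$ is surjective.\\
(ii) There are $g$ special curves through one CM point whose union has a monodromy group of finite index in $\Gamma$.
\end{theorem}

With respect to the fundamental group, $Z$ thus behaves like a general complete intersection curve.

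\subsection{The case of a general Mumford-Tate variety}

A non-algebraic $X$ has no hyperplane sections, but the Lefschetz property of special curves persists. Write $G=\Res_{F/\Q}H$ with $H$ absolutely simple. The field $F$ is totally real. A point of $D$ defines a Hodge structure $\fg_\C=\bigoplus_p\fg^{-p,p}$ on the Lie algebra of $G$. Consider the condition
\[
\textrm{(GEN)}\qquad \fg^{-1,1}\ \textrm{ generates the Lie algebra }\ \bigoplus_{p>0}\fg^{-p,p}.
\]
It says that the horizontal distribution is bracket generating. It holds for all Shimura varieties.

\begin{definition}\label{quadratic}
We call $G$ \emph{quadratic}, if there is a totally imaginary quadratic extension $K/F$ such that $H_K$ is quasi-split. In type $A_{2n}$ we require that $H_K$ is split. We call $D$ \emph{irreducible}, if $H$ is non-compact at exactly one real place of $F$.
\end{definition}

Every $H$ of type $B$, $C$, $E_7$, $E_8$, $F_4$ or $G_2$ even splits over such a field $K$. The groups attached to quadratic forms, and to Hermitian forms over CM fields, are quadratic as well (Lemma~\ref{fields}). A special subvariety is of \emph{quaternionic type}, if its group is $\Q$-simple of type $A_1$. The special curves are the one-dimensional ones among these. Our main result is:

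\begin{theorem}\label{Theorem2}
Let $G$ be quadratic. There is a number $N$, depending only on the homogeneous space $D$ with its Hodge structure, such that the following are equivalent:\\
(a) Condition (GEN) holds.\\
(b) Some connected finite union of horizontal subvarieties of $X$ has Zariski dense monodromy group.\\
(c) Some connected union of at most $N\cdot d(\Gamma)$ special subvarieties of quaternionic type has monodromy group equal to $\Gamma$.

If $D$ is irreducible, then the subvarieties in (c) can be taken to be special curves in each of the following cases:\\
(1) $H$ splits over a totally imaginary quadratic extension of $F$.\\
(2) $X$ is a Shimura variety, i.e., $\fg^{-p,p}=0$ for $|p|>1$.\\
(3) $D$ is a component of the Griffiths domain of all polarized Hodge structures with given Hodge numbers on a $\Q$-vector space, and $G$ is absolutely simple.
\end{theorem}

The group $G$ may be anisotropic. In that case $X$ and all the curves are compact. Case (3) has the following concrete meaning.

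\begin{corollary}\label{vhs}
Let $(L,Q)$ be a lattice of rank at least $5$ which carries a polarized Hodge structure of weight $w\ge1$, with $h^{w,0},h^{w-1,1},\dots,h^{0,w}$ all positive. Let $\Gamma$ be a torsion-free subgroup of finite index in ${\rm Aut}(L,Q)\cap{\rm Aut}(L_\R,Q)^+$. Then $\Gamma$ is the monodromy group of a polarized $\Z$-variation of Hodge structure with these Hodge numbers on a connected algebraic curve, obtained by gluing finitely many Shimura curves at CM points.
\end{corollary}

For irreducible curves the corresponding existence problem is open, as far as we know. Compare the discussion of Hodge vectors in \cite{rrv}.

If one only asks for Zariski density, as in Conjecture~\ref{conj}, the number of curves can be bounded independently of $\Gamma$.

\begin{theorem}\label{Theorem3}
Assume (GEN), that $D$ is irreducible, and that we are in case (1). Let $r$ be the absolute rank of $H$. Then there are $r$ special curves through one CM point whose union has Zariski dense monodromy group.
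\end{theorem}

For reducible $D$, the quaternionic subvarieties in Theorem~\ref{Theorem2} cannot always be replaced by curves.

\begin{theorem}\label{Theorem4}
Let $F$ be totally real of prime degree at least $5$, and let $E/F$ be a CM extension. Take a Hermitian form on $E^3$ of signature $(2,1)$ at $k$ real places, $1\le k<[F:\Q]$, and definite at the others. Let $H$ be its projective unitary group, so that $X$ is a compact quotient of a product of $k$ two-dimensional balls. Then the union of all special curves is dense in $X$. Moreover:\\
(i) If $k\le2$, some connected finite union of special curves has monodromy group $\Gamma$.\\
(ii) If $k\ge3$, the special curves are pairwise disjoint, and none of them has Zariski dense monodromy group. Hence Conjecture~\ref{conj} is false for $X$.
\end{theorem}

Thus (BIG) can be satisfied on every special subvariety which falls under cases (1)--(3) of Theorem~\ref{Theorem2}, but not on every special subvariety containing special curves. We do not classify all $X$ for which the conjecture holds. In particular we do not treat groups which are not quadratic. Nor do our results bear on the Andr\'e-Oort conjecture itself.

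\subsection*{Outline of the argument}

A \emph{chain} of length $n$ from $x$ to $x'$ is a sequence of points $x=x_0,x_1,\dots,x_n=x'$ in $D$, together with special subdomains $D_j\ni x_{j-1},x_j$. Special subdomains are the lifts of special subvarieties, see Section~\ref{domains}.

\begin{proposition}\label{loops}
Let $\gamma_1,\dots,\gamma_d$ generate $\Gamma$. Suppose that $x\in D$ is joined to each $\gamma_ix$ by a chain. Then the images in $X$ of the subdomains in these chains form a connected set with monodromy group $\Gamma$.
\end{proposition}

\begin{proof}
The $i$-th chain contains a path from $x$ to $\gamma_ix$. Its image is a loop with monodromy $\gamma_i$.
\end{proof}

The main part of Theorem~\ref{Theorem2} therefore follows from an arithmetic form of the connectivity theorem of Chow and Rashevskii:

\begin{theorem}\label{Theorem5}
Let $G$ be quadratic and assume (GEN). Then there is a dense, $G(\Q)^+$-stable set $\Sigma\subset D$ of CM points, any two of which are joined by a chain of at most $N$ special subdomains of quaternionic type. If $D$ is irreducible, these can be taken one-dimensional in the cases (1)--(3).
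\end{theorem}

We lift $D$ to an open orbit $\Omega$ in the variety of Borel subgroups. The $K$-rational points of $\Omega$ give CM points, and two adjacent ones lie over a common special subdomain. A real chain of adjacent Borel subgroups can be approximated by a rational one, but this moves its end point. We reach the prescribed end point exactly by using the birationality of a Bott-Samelson resolution.

Several ingredients have a history. Subvarieties of type $A_1$ through a special point were used by Borovoi \cite{borovoi} and Milne \cite{milne} to study conjugates of Shimura varieties. Root subgroups of groups split by a quadratic extension go back to Weisfeiler \cite{weisfeiler}. The connectedness of the set of chambers opposite to their conjugates is a theme of Phan theory \cite{dm,ghm}. We need a version in which the chain stays inside one real orbit and has bounded length. The idea of looking at curves through a single CM point, used in Theorem~\ref{Theorem3}, is suggested in \cite{mmz}.

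\section{Mumford-Tate domains and roots}\label{domains}

A point $x\in D$ is a homomorphism $h_x:S^1\to\cG$. The automorphism which is $(-1)^p$ on $\fg^{-p,p}$ is a Cartan involution. We write $v$ for the real places of $F$, so that $\cG=\prod_vH_v(\R)^+$.

\begin{definition}\label{special}
Let $S\subset G$ be an almost $\Q$-simple subgroup with $S(\R)$ non-compact. Let $x\in D$ be such that $h_x$ normalizes $S$, and such that ${\rm Lie}(S)$ has only the types $(-1,1),(0,0),(1,-1)$. We call $S(\R)^+x$ a \emph{special subdomain}. It is of \emph{quaternionic type}, if all simple factors of $S_\C$ have type $A_1$.
\end{definition}

A special subdomain is a Hermitian symmetric domain, embedded holomorphically and horizontally. Its quotient by $\Gamma\cap S(\R)^+$ maps properly to $X$. The image is a special subvariety of Shimura type in the sense of \cite{mmz}. Every special curve arises in this way, with $S$ the derived group of its generic Mumford-Tate group. In that case $S$ is isogenous to $\Res_{F'/\Q}S_0$, where $S_0$ has type $A_1$ and is non-compact at exactly one real place of the totally real field $F'$.

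Fix a base point $o\in D$, and a maximal torus $T_0$ of its stabilizer $V$. This is a compact Cartan subgroup of $\cG$ containing the image of $h_o$. A root $\alpha$ of $T_0$ has \emph{degree} $p$, if its root space lies in $\fg^{-p,p}$. Complex conjugation sends $\alpha$ to $-\alpha$. Hence the roots $\pm\alpha$ define a connected three-dimensional subgroup $S_\alpha\subset\cG$. If $\alpha$ has degree $0$, then $S_\alpha\subset V$. If it has degree $\pm1$, then $S_\alpha$ is locally isomorphic to $\SL_2(\R)$ and $S_\alpha o$ is a horizontal disc.

For each $v$ we choose a Borel subgroup $b_{0,v}$ of $H_{v,\C}$, containing the $v$-component of $T_0$, such that the degrees of its roots are all $\ge0$ or all $\le0$. Either sign is allowed. Simple roots refer to this choice.

\begin{lemma}\label{simple}
Condition (GEN) holds if and only if all simple roots have degree $0$ or $\pm1$.
\end{lemma}

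\begin{proof}
We may treat one place at a time and assume that the degrees are $\ge0$. A simple root of degree $\ge2$ is not a sum of two positive roots, so its existence contradicts (GEN). Conversely, let $\mathfrak n$ be generated by $\fg^{-1,1}$. It is normalized by $\fg^{0,0}$. If the subalgebra $\fg^{0,0}+\mathfrak n$ contains all simple root spaces, then it contains all positive ones.
\end{proof}

\begin{lemma}\label{necessary}
If (GEN) fails, then no connected finite union $Z$ of horizontal subvarieties of $X$ has Zariski dense monodromy group.
\end{lemma}

\begin{proof}
Let $\mathfrak m\subset\fg_\R$ be the real form of the subalgebra generated by the $\fg^{-p,p}$ with $|p|\le1$. There is a simple root whose degree has absolute value $\ge2$. It does not occur in any root of degree $0$ or $\pm1$, so $\mathfrak m\ne\fg_\R$. As $\mathfrak m$ contains a Cartan subalgebra, its normalizer $M\subset\cG$ has Lie algebra $\mathfrak m$. Hence $M$ is not Zariski dense.

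We have $V\subset M$, and the projection $D\to\cG/M$ kills horizontal directions. It is therefore locally constant on the preimage of $Z$. So the monodromy group of $Z$ lies in a conjugate of $M$. Since it consists of rational points, it is not Zariski dense over $\Q$ either.
\end{proof}

\begin{lemma}\label{bounded}
Assume (GEN). There is a number $N_0$ such that every element of $\cG$ is a product of $N_0$ elements of the groups $S_\alpha$ with $\alpha$ simple.
\end{lemma}

\begin{proof}
Let $E_n$ be the set of products of $n$ such elements. The Lie algebras of the $S_\alpha$ generate $\fg_\R$, so $\cG=\bigcup_nE_n$. Each $E_n$ is a countable union of compact sets. By Baire's theorem, some $E_n$ has an interior point. Hence every compact subset of $\cG$ lies in some $E_m$.

By the Cartan decomposition, it remains to treat $\exp(\mathfrak a_v)$, where $\mathfrak a_v$ is the Lie algebra of a maximal split torus in a non-compact factor $H_v(\R)^+$. This factor has a simple root $\alpha$ of degree $\pm1$, since otherwise its Cartan involution would be trivial. The group $S_\alpha$ contains a split one-parameter subgroup $\exp(\R Y)$, and $Y$ is conjugate to a non-zero element of $\mathfrak a_v$. The restricted Weyl group acts irreducibly on $\mathfrak a_v$, so $\mathfrak a_v$ has a basis of conjugates of $Y$. Thus $\exp(\mathfrak a_v)$ is a product of finitely many fixed conjugates of $\exp(\R Y)$, and lies in some $E_m$.
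\end{proof}

Up to conjugation there are only finitely many choices for $T_0$ and the $b_{0,v}$. So we may take $N_0$ to depend only on $D$.

\begin{lemma}\label{fields}
(i) If $H$ has type $B$, $C$, $E_7$, $E_8$, $F_4$ or $G_2$, or is the projective unitary group of a Hermitian form over a CM field, then $H$ splits over a totally imaginary quadratic extension of $F$.\\
(ii) The special orthogonal group of a quadratic form of dimension $2n\ge6$ over $F$ becomes quasi-split over such an extension.
\end{lemma}

\begin{proof}
Given finitely many finite places of $F$, there is a totally imaginary quadratic extension $K$ in which none of them splits.

(i) A unitary group splits over its CM field. In the other cases, $H$ is an inner form of a split adjoint group whose fundamental group has order at most $2$. By Kneser's theorem, its class at a finite place is determined by a Brauer class of order at most $2$. This class is trivial at almost all places, and any quadratic extension of the local field kills it. So we can choose $K$ such that $H_K$ is split at every place. By the Hasse principle for adjoint groups, $H_K$ is split. For both theorems see \cite[Chap. 6]{pr}.

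(ii) There are only finitely many finite places where the Witt index is less than $n-1$. At these places the anisotropic kernel is the norm form of the quaternion division algebra, which becomes hyperbolic over any quadratic extension. For suitable $K$, the theorem of Hasse-Minkowski gives Witt index at least $n-1$ over $K$.
\end{proof}

\section{Special subvarieties and rational Borel subgroups}\label{borel}

{\bf In this section and the next, $G$ is quadratic and (GEN) holds.} We fix $K$ as in Definition~\ref{quadratic}, and an embedding $K\to\C$ above each $v$. Then $K_\R=K\otimes_\Q\R=\prod_v\C$.

Let $\cB$ be the $K$-variety of Borel subgroups of $H_K$, and put $b_0=(b_{0,v})\in\cB(K_\R)$. The stabilizer of $b_0$ in $\cG$ is $T_0$. By a dimension count, the orbit
\[
\Omega=\cG b_0\cong\cG/T_0
\]
is open in $\cB(K_\R)$. There is an equivariant projection $\pi:\Omega\to D$ with $\pi(b_0)=o$. We put
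\[
\Omega(K)=\Omega\cap\cB(K),\qquad\Sigma=\pi(\Omega(K)).
\]
Both sets are stable under $G(\Q)^+$. As $H_K$ is quasi-split, $\cB$ contains an affine space over $K$ as a dense open subset. Hence $\Omega(K)$ is dense in $\Omega$, and $\Sigma$ is dense in $D$.

Let $a$ be an orbit of ${\rm Gal}(\overline K/K)$ on the Dynkin diagram of $H$. No two nodes of $a$ are joined by an edge. Indeed, a diagram automorphism can exchange neighbours only in type $A_{2n}$, where $H_K$ is split. Let $p_a:\cB\to\cB_a$ be the projection to the $K$-variety of parabolic subgroups whose Levi factor has diagram $a$. Its geometric fibers are products of projective lines. The fiber through a $K$-point is the flag variety of a quasi-split $K$-group. So its $K$-points are again dense in its $K_\R$-points.

At each place $v$, the orbit $a$ gives a set of simple roots. Let $S_a\subset\cG$ be the product of the commuting groups $S_\alpha$ for all these roots, at all places. It is normalized by $T_0$. Let $\delta(a)$ be the number of these roots which have degree $\pm1$.

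\begin{definition}
Two points of $\Omega$ are \emph{$a$-adjacent}, if they have the form $gb_0$ and $gsb_0$ with $g\in\cG$ and $s\in S_a$. A \emph{gallery} of type $(a_1,\dots,a_n)$ is a sequence $c_0,\dots,c_n$ in $\Omega$ such that $c_{j-1}$ and $c_j$ are $a_j$-adjacent. It is \emph{rational}, if all $c_j$ lie in $\Omega(K)$.
\end{definition}

Being $a$-adjacent is an equivalence relation. In particular, repetitions are allowed in a gallery.

\begin{lemma}\label{open}
The $a$-adjacent pairs form an open subset of $(\cB\times_{\cB_a}\cB)(K_\R)$.
\end{lemma}

\begin{proof}
The orbit $S_ab_0$ is a product of discs and projective lines, and it is open in the fiber of $p_a$ through $b_0$. Since $\Omega$ is open as well, the map $(g,s)\mapsto(gb_0,gsb_0)$ is a submersion to the fiber product.
\end{proof}

\begin{lemma}\label{adjacent}
The points of $\Sigma$ are CM points. Let $b,b'\in\Omega(K)$ be $a$-adjacent. If $\delta(a)=0$, then $\pi(b)=\pi(b')$. Otherwise $\pi(b)$ and $\pi(b')$ lie on a special subdomain of quaternionic type and of dimension $\delta(a)$.
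\end{lemma}

\begin{proof}
Write $b=gb_0$. We denote conjugation by ${\rm Gal}(K/F)$ with a bar. At the place $v$ it becomes complex conjugation with respect to the real form $H_v$, and this sends each root of $gT_0g^{-1}$ to its negative. Therefore $b$ and $\bar b$ are opposite. Their intersection descends to a maximal $F$-torus $T_b\subset H$ with $T_b(F\otimes\R)=gT_0g^{-1}$. The homomorphism $h_{\pi(b)}$ factors through this torus, so $\pi(b)$ is a CM point.

For the same reason, the parabolic subgroups $P=p_a(b)$ and $\bar P$ are opposite. Their common Levi factor descends to $F$. Let $H_a$ be its derived group. Its geometric factors have type $A_1$, and are permuted transitively by the Galois group. Hence $S=\Res_{F/\Q}H_a$ is almost $\Q$-simple, and $S(\R)^+=gS_ag^{-1}$. It is normalized by $T_b$, hence by $h_{\pi(b)}$. By Lemma~\ref{simple}, its Lie algebra has the types required in Definition~\ref{special}. Finally, $\pi(b')$ lies in $S(\R)^+\pi(b)$, which is a product of $\delta(a)$ discs.
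\end{proof}

\section{Proof of Theorem~\ref{Theorem5}}\label{chains}

We first approximate galleries, leaving the end point free.

\begin{lemma}\label{approx}
Let $b\in\Omega(K)$, and let $U\subset\Omega$ be open and non-empty. Then there is a rational gallery of length $N_0$ from $b$ to a point of $U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{bounded} there is a gallery of length $N_0$ from $b$ to $U$. We show by induction on $n$ that, if some gallery of type $(a_1,\dots,a_n)$ leads from $b$ to an open set $U$, then so does a rational one. This is clear for $n=0$.

Let $U'$ be the set of points which are $a_n$-adjacent to a point of $U$. It is open, because its preimage in $\cG$ is a union of right translates of the preimage of $U$. By induction, a rational gallery of type $(a_1,\dots,a_{n-1})$ leads from $b$ to some $c\in U'$. By Lemma~\ref{open}, the points of $U$ which are $a_n$-adjacent to $c$ form a non-empty open subset of the fiber of $p_{a_n}$ through $c$. This subset contains a $K$-point.
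\end{proof}

The next lemma lets us hit a given end point. Let $\nu$ be the number of positive roots of $H$.

\begin{lemma}\label{exact}
For every $b'\in\Omega(K)$ there is a non-empty open set $U\subset\Omega$ such that every point of $U\cap\Omega(K)$ is joined to $b'$ by a rational gallery of length at most $\nu$.
\end{lemma}

\begin{proof}
Let $s_a$ be the product of the commuting simple reflections in $a$. If $w\ne1$ is a Galois invariant element of the Weyl group, then the set of simple roots made negative by $w$ is non-empty and Galois stable. It contains an orbit $a$, and $\ell(ws_a)=\ell(w)-|a|$. By induction, the longest element has a decomposition $s_{a_1}\cdots s_{a_l}$ with $\sum_j|a_j|=\nu$.

Consider the $K$-variety
\[
W=\{(c_0,\dots,c_l)\in\cB^{l+1}\mid c_0=b',\ p_{a_j}(c_{j-1})=p_{a_j}(c_j)\textrm{ for all }j\}.
\]
Over $\overline K$ it is the Bott-Samelson variety of a reduced word for the longest element. Hence it is smooth and geometrically irreducible, and the end point map $e:W\to\cB$ is birational \cite{demazure}. Choose a dense open $K$-subvariety $\cB'\subset\cB$ over which $e$ is an isomorphism, and put $W'=e^{-1}(\cB')$.

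Let $W^+\subset W(K_\R)$ be the set of galleries of type $(a_1,\dots,a_l)$ starting at $b'$. It is open by Lemma~\ref{open}. It is non-empty, because it contains the constant gallery. So it meets the dense subset $W'(K_\R)$, and
\[
U=e\bigl(W^+\cap W'(K_\R)\bigr)
\]
is a non-empty open subset of $\Omega$. A $K$-point of $U$ has a unique preimage under $e$. This preimage is a $K$-point and lies in $W^+$, so it is a rational gallery.
\end{proof}

The two lemmas together with Lemma~\ref{adjacent} give:

\begin{proposition}\label{galleries}
Any two points of $\Omega(K)$ are joined by a rational gallery of length at most $N_0+\nu$. Hence any two points of $\Sigma$ are joined by a chain of at most $N_0+\nu$ special subdomains of quaternionic type, whose dimensions are among the numbers $\delta(a)$. \qed
\end{proposition}

We put $N=2(N_0+\nu)$. It remains to obtain curves when $D$ is irreducible. At a compact place the Cartan involution is trivial, so all degrees are even. By Lemma~\ref{simple} they vanish. Thus only one place contributes to $\delta(a)$.

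In case (1) we take for $K$ a splitting field. Each orbit $a$ is then a single node, and $\delta(a)\le1$.

In case (2) the highest root has degree $\pm1$. So exactly one simple root has non-zero degree, and again $\delta(a)\le1$.

In case (3), let $(L,Q)$ be the underlying polarized $\Q$-vector space. By Lemma~\ref{fields} and case (1), we may assume that $Q$ is symmetric, that $\dim L=2n$, and that $L_K$ has Witt index $n-1$. A point of $\cB(K)$ is then an isotropic flag $I_1\subset\dots\subset I_{n-1}$ in $L_K$. In the usual notation, the only orbit with more than one node is $a=\{\varepsilon_{n-1}-\varepsilon_n,\ \varepsilon_{n-1}+\varepsilon_n\}$. We have to treat the case $\delta(a)=2$, in which $\varepsilon_{n-1}$ has degree $\pm1$ and $\varepsilon_n$ has degree $0$.

Let $b,b'\in\Omega(K)$ be $a$-adjacent. They have the same $I_{n-2}$. The space $(I_{n-2}+\bar I_{n-2})^\perp$ descends to a four-dimensional rational subspace $L'\subset L$. It is a Hodge substructure at $\pi(b)$ and at $\pi(b')$, with Hodge numbers $(1,2,1)$ and signature $(2,2)$. After a choice of sign for $Q$, the subdomain of Lemma~\ref{adjacent} is the space of positive planes in $L'_\R$, and the Hodge structure on $L'^\perp$ stays fixed along it. The plane $\Pi$ belonging to $\pi(b)$ is spanned over $K$ by the line $I_{n-1}\cap L'_K$ and its conjugate. So it is rational, and so is the plane $\Pi'$ belonging to $\pi(b')$.

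Write $\Pi'$ as the graph of a rational linear map $A$ from $\Pi$ to its orthogonal complement in $L'$. Positivity of $\Pi'$ means that $A$ has operator norm less than $1$. Let $q$ be the orthogonal projection of $\Pi$ onto a rational line, and let $\Pi''$ be the graph of $Aq$. This is a rational positive plane, so it defines a CM point. It meets both $\Pi$ and $\Pi'$ in at least a line.

Two distinct rational positive planes which meet in a line span a rational subspace of signature $(2,1)$. The positive planes in this subspace form a one-dimensional special subdomain, for its special orthogonal group. So $\pi(b)$ and $\pi(b')$ are joined by at most two special discs. This proves Theorem~\ref{Theorem5}. \qed

\section{Proofs of Theorems~\ref{Theorem1}, \ref{Theorem2} and \ref{Theorem3}}

\begin{proof}[Proof of Theorem~\ref{Theorem2}]
Assume (a) and take $x\in\Sigma$. Then $\gamma x\in\Sigma$ for all $\gamma\in\Gamma$. Theorem~\ref{Theorem5} and Proposition~\ref{loops} give (c), together with the assertion on curves. Borel's density theorem shows that (c) implies (b). By Lemma~\ref{necessary}, (b) implies (a).
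\end{proof}

\begin{proof}[Proof of Corollary~\ref{vhs}]
The adjoint group is absolutely simple, and quadratic by Lemma~\ref{fields}. The group $\Gamma$ injects into it. As the Hodge numbers have no gaps, the roots $\varepsilon_i-\varepsilon_{i+1}$ have degree $0$ or $1$. The degree of $\varepsilon_n$ is $\frac12$ in type $C_n$, it is $0$ or $1$ in type $B_n$, and it is $0$ in type $D_n$. So (GEN) holds by Lemma~\ref{simple}.

Take the Shimura curves belonging to the chains of Proposition~\ref{loops}. Glue consecutive ones at the images of the points $x_j$, and glue all ends of chains to one base point. The result is a connected algebraic curve which maps to $X$, and the loops of Proposition~\ref{loops} lift to it. Now pull back the tautological family of Hodge structures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem3}]
Take $b\in\Omega(K)$, where $K$ splits $H$. The torus $T_b$ splits over $K$, and ${\rm Gal}(K/F)$ acts by $-1$ on its characters. Hence each pair of roots $\pm\beta$ defines an $F$-subgroup $H_\beta$ of type $A_1$. We take degrees at the non-compact place, and we may assume that they are $\ge0$ on positive roots. If $\beta$ has degree $1$, then $\Res_{F/\Q}H_\beta$ defines a special curve through $\pi(b)$.

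We attach a root $\beta_\alpha$ of degree $1$ to each simple root $\alpha$. If $\alpha$ has degree $1$, put $\beta_\alpha=\alpha$. Otherwise, choose a neighbour $\alpha'$ of $\alpha$ in the Dynkin diagram which is closer to the set of nodes of degree $1$, and put $\beta_\alpha=\alpha+\beta_{\alpha'}$. This is the sum of the simple roots along a path, hence a root.

In the second case, the bracket of the root spaces of $\pm\beta_\alpha$ and $\mp\beta_{\alpha'}$ is the root space of $\pm\alpha$. Therefore the $r$ groups $H_{\beta_\alpha}$ generate $H$. The monodromy group of the union of the corresponding curves contains an arithmetic subgroup of each $\Res_{F/\Q}H_{\beta_\alpha}$. By Borel's density theorem, its Zariski closure contains all these groups. So it equals $G$.
\end{proof}

For $A_g$ we use the following criterion of Singh and Venkataramana \cite[Thm. 1.2]{sv}. Let $\Lambda\subset\Sp(2g,\Z)$ be Zariski dense. Suppose that it contains transvections along three vectors which span a three-dimensional, not totally isotropic space $M$. Suppose also that the group they generate, restricted to $M$, contains a non-trivial element of the unipotent radical of the isometry group of $M$. Then $\Lambda$ has finite index.

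\begin{proof}[Proof of Theorem~\ref{Theorem1}]
(i) Here the chains can be written down. Let $\tau\in\HH_g$ have entries in $\Q(i)$, so that the corresponding complex structure $J$ on $\R^{2g}$ is rational. For $0\ne u\in\Q^g$, the translations by real multiples of $uu^t$ are the transvections along a rational vector $\tilde u$. The plane $\Pi=\langle\tilde u,J\tilde u\rangle$ is rational, symplectic and $J$-stable. Hence $\SL(\Pi)(\R)\tau$ is a special disc. It contains the real line $\tau+\R uu^t$, so it equals the half plane $(\tau+\C uu^t)\cap\HH_g$.

Let $\tau'\in\HH_g$ also have entries in $\Q(i)$. The real part and the imaginary part of $\tau'-\tau$ are each a sum of at most $g$ rational matrices $c\,uu^t$. We add these terms to $\tau$ one at a time. Among the imaginary terms we take those with $c>0$ first. Then all partial sums lie in $\HH_g$, and we obtain a chain of length at most $2g$. Now apply Proposition~\ref{loops}.

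(ii) Take the $g$ curves of Theorem~\ref{Theorem3}, and let $\Lambda$ be the monodromy group of their union. It is Zariski dense. The simple root of degree $1$ is long, so one of the curves has group $\SL(\Pi)$ for a rational symplectic plane $\Pi$. Thus $\Lambda$ contains non-trivial transvections $t_w:x\mapsto x+c\langle x,w\rangle w$ along every non-zero rational $w\in\Pi$, and along all $\Lambda$-translates of such vectors.

By density, some translate $w_3$ lies neither in $\Pi$ nor in $\Pi^\perp$. Write $w_3=w_1+e$ with $w_1\in\Pi$ and $e\in\Pi^\perp$, and complete $w_1$ to a basis $w_1,w_2$ of $\Pi$. After passing to powers, we may use the same constant $c$ for $w_1$ and $w_3$. On $M=\Pi\oplus\Q e$ we then have
\[
t_{w_3}t_{w_1}^{-1}(x)=x+c\langle x,w_1\rangle e .
\]
This is a non-trivial element of the unipotent radical, and the criterion applies.
\end{proof}

\section{Proof of Theorem~\ref{Theorem4}}

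Let $I$ be the set of the $k$ indefinite places. A point of $D$ is a family $(x_v)_{v\in I}$ of negative lines $x_v\subset E^3\otimes_{F,v}\R$. Let $\ell\subset E^3$ be a line which is positive at exactly one place $v(\ell)\in I$ and negative at the other places in $I$. Such lines exist by weak approximation. The group $\Res_{F/\Q}{\rm SU}(\ell^\perp)$ defines the special disc
\[
D_\ell=\{x\in D\mid x_{v(\ell)}\perp\ell,\ \ x_v=\ell_v\textrm{ for all }v\in I,\ v\ne v(\ell)\}.
\]
Since $G(\Q)^+$ is dense in $\cG$, the union of these discs is dense in $D$.

\begin{proof}[Proof of (i)]
The group $H$ has type $A_2$ and splits over $K=E$. At each place in $I$, exactly one of the two simple roots has non-zero degree. Replacing $b_{0,v}$ by the opposite Borel subgroup exchanges the roles of the two nodes. If $k\le2$, we can therefore arrange that $\delta(a)\le1$ for both nodes. Now apply Propositions~\ref{galleries} and~\ref{loops}.
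\end{proof}

For (ii) we determine all special curves.

\begin{lemma}\label{allcurves}
If $k\ge2$, then every one-dimensional special subdomain of $D$ is of the form $D_\ell$.
\end{lemma}

\begin{proof}
Let $S(\R)^+x$ be such a subdomain. The simply connected cover of $S$ is $\Res_{F'/\Q}S_0$, where $S_0$ has type $A_1$ and is non-compact at exactly one real place of $F'$. The map to $G$ corresponds to a non-trivial $F$-homomorphism $(\Res_{F'/\Q}S_0)_F\to H$. Geometrically, its source is a product of copies of $\SL_2$, indexed by the embeddings of $F'$. As ${\rm PGL}_3$ has no subgroup of type $A_1\times A_1$, exactly one factor acts non-trivially. This factor is defined over $F$. So we obtain an embedding $F'\subset F$ and a homomorphism $S_{0,F}\to H$ with finite kernel.

The degree of $F$ is prime, so $F'=\Q$ or $F'=F$. In the first case $S_0(\R)=\SL_2(\R)$ would map non-trivially to $H_v(\R)$ for all $v$. This is impossible, since one place is definite. Thus $F'=F$, and $S_0$ acts on $E^3$ by isometries. Let $v_0\in I$ be the place where it is non-compact.

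There is a place in $I$ where $S_0$ is compact. An irreducible representation of a compact group has no indefinite invariant Hermitian form. Hence $E^3$ is the sum of a trivial and a two-dimensional representation. Let $\ell\subset E^3$ be the line of invariants. It is non-degenerate, and $S_0={\rm SU}(\ell^\perp)$.

The orbit of $x$ is the product of the orbits of the $x_v$, and it has real dimension $2$. The factor at $v_0$ already has dimension at least $2$, because stabilizers are compact. So for $v\ne v_0$ the line $x_v$ is invariant, and $x_v=\ell_v$. At $v_0$ the plane $\ell^\perp$ has signature $(1,1)$, so $\ell$ is positive there. The line $x_{v_0}$ is fixed by a circle in ${\rm SU}(1,1)$. This circle has three distinct eigenlines, namely $\ell$ and two lines in $\ell^\perp$. As $x_{v_0}$ is negative, it lies in $\ell^\perp$. Hence the orbit is $D_\ell$.
\end{proof}

\begin{proof}[Proof of (ii)]
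Suppose that $x\in D_\ell\cap D_{\ell'}$. Since $k\ge3$, there is a place $v\in I$ different from $v(\ell)$ and $v(\ell')$. Then $\ell_v=x_v=\ell'_v$, so $\ell=\ell'$. By Lemma~\ref{allcurves}, distinct special discs in $D$ are disjoint. Hence distinct special curves in $X$ are disjoint, and a connected finite union of them consists of a single curve.

The preimage of this curve is a locally finite, disjoint union of discs $D_{\gamma\ell}$ with $\gamma\in\Gamma$. Its monodromy group therefore stabilizes the line $\ell$, and is not Zariski dense.
\end{proof}

\end{document}
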